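\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\sd}{\textup{sd}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{Morse shellings after the fewest stellar subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Welschinger proved that every discrete Morse function on a finite simplicial complex is realized by a Morse shelling of its second barycentric subdivision. We prove that $n(n+1)$ stellar subdivisions inside each $n$-dimensional facet suffice, and that this number is optimal. The number of pieces per facet drops from $((n+1)!)^2$ to less than $2^{n+3}$, which is optimal up to a constant factor. We also prove that the first barycentric subdivision carries a Morse shelling with no more critical tiles than critical faces in dimensions at most three, and that this fails in every dimension at least five, even for collapsible complexes.
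\end{abstract}

\section{Introduction}

A Morse shelling builds a simplicial complex one facet at a time. Each facet contributes either a regular tile, which does not change the homotopy type, or a critical tile, which is a pinched handle. This extension of classical shellings is due to Salepci and Welschinger \cite{SW}. They showed that it encodes discrete Morse functions in the sense of Forman \cite{For}, with one critical face for each critical tile. For a converse, the complex has to be subdivided. Let us say that a Morse shelling of a subdivision of $K$ {\it realizes} a discrete Morse function $f$ on $K$ if, for every $k$, it has as many critical tiles of index $k$ as $f$ has critical faces of dimension $k$.

Welschinger first obtained Morse shellings after one barycentric subdivision, or after finitely many stellar subdivisions at facets, without prescribing their critical tiles \cite{W1}. He then proved that every discrete Morse function on $K$ is realized on the second barycentric subdivision $\sd^2(K)$, see Theorem 1.1 of \cite{W2}. This is, to our knowledge, the best result in the literature. The same subdivision is used to deduce classical shellability from collapsibility conditions \cite{Hac,MST} or from convexity \cite{AB}. It cuts an $n$-simplex into $((n+1)!)^2$ pieces, by means of more than $(n+1)!$ stellar subdivisions.

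Our main result determines how many stellar subdivisions are needed.

\begin{theo}
\label{main}
Every finite simplicial complex $K$ has a subdivision $K^\sharp$, obtained by $n(n+1)$ stellar subdivisions inside each $n$-dimensional facet, such that every discrete Morse function on $K$ is realized by a Morse shelling of $K^\sharp$. The non-maximal faces of $K$ are not subdivided, and each $n$-dimensional facet is cut into less than $4(2^{n+1}-1)$ simplices.

Conversely, the $n$-simplex carries a discrete Morse function whose realization requires at least $n(n+1)$ new vertices and $2^{n+1}-1$ facets, whatever the subdivision.
\end{theo}

For $n=1,\dots,5$, a facet is cut into $3$, $13$, $40$, $99$, $217$ pieces, against $4$, $36$, $576$, $14400$, $518400$ in $\sd^2(K)$. Like $\sd^2(K)$, the complex $K^\sharp$ does not depend on the function. The proof follows the sublevel sets of $f$, as in \cite{W2}, but it thickens a face by one simplex in each facet containing it, instead of a derived neighborhood.

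One may also ask whether a single barycentric subdivision is enough. Discrete Morse functions do transfer to $\sd(K)$, see \cite{Zhu}. They cannot all be realized there, since a closed edge may have three critical faces and has only two halves. The right question is whether one can avoid {\it increasing} the number of critical elements. In low dimensions one can.

\begin{theo}
\label{three}
Let $f$ be a discrete Morse function on a finite simplicial complex $K$ of dimension at most three. Then $\sd(K)$ has a Morse shelling with, for every $k$, at most as many critical tiles of index $k$ as $f$ has critical faces of dimension $k$.
\end{theo}

A collapsible complex has a discrete Morse function with a single critical face, whence the following, to be compared with Corollary 1.3 of \cite{W2}.

\begin{cor}
If $K$ is collapsible, then $K^\sharp$ has a Morse shelling with a single critical tile. So does $\sd(K)$ if $\dim K\leq 3$. \qed
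\end{cor}

From dimension five on, the answer is negative. The same examples show that quadratically many new vertices are needed even for functions with a single critical face.

\begin{theo}
\label{five}
Let $n\geq5$.

1) There is a collapsible pure $n$-dimensional complex $K$ with a facet $\tau$ such that every subdivision of $K$ which has a Morse shelling with a single critical tile contains $\lfloor (n+1)/3\rfloor$ pairwise disjoint $n$-simplices in $\tau$.

2) For every $r$, there is a collapsible pure $n$-dimensional complex such that all Morse shellings of its first barycentric subdivision have at least $r$ critical tiles.
\end{theo}

We do not know whether Theorem \ref{three} holds in dimension four.

Section \ref{sectiles} recalls Morse tiles and constructs $K^\sharp$. Theorem \ref{main} is proved in section \ref{secsharp}, and Theorems \ref{three} and \ref{five} in section \ref{secfirst}.

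\section{Morse tiles and stellar subdivisions}
\label{sectiles}

\subsection{Simplicial complexes and discrete Morse functions}

Simplices are finite sets of vertices, and we write $G+u$ and $G-u$ for $G\cup\{u\}$ and $G\setminus\{u\}$. The {\it facets} of a complex are its maximal faces, and the {\it ridges} of a simplex are its faces of codimension one. The {\it stellar subdivision} at a face $\gamma$, with new vertex $w$, replaces each facet $F\supset\gamma$ by the simplices $F-u+w$, $u\in\gamma$. The vertex of $\sd(K)$ associated to a face $\sigma$ is denoted by $\hat\sigma$. Homology has coefficients in $\mathbb{Z}/2$.

We use a single property of a discrete Morse function $f$ on $K$, see \cite{For} or Chapter 11 of \cite{Koz}. There is a filtration by subcomplexes
\begin{equation}
\label{filt}
\{\emptyset\}=K_0\subset K_1\subset\dots\subset K_a=K
\end{equation}
each step of which adds either one critical face of $f$, or a {\it pair} $(\theta,\sigma)$ of non-critical faces, where $\theta$ is a ridge of $\sigma$.

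\subsection{Morse tiles and shellings}
\label{subtiles}

For $R\subset F$, set $[R,F]=\{G \mid R\subset G\subset F\}$. The definitions of \cite{SW,W2} can be phrased as follows.

\begin{defi}
A Morse tile is a set of faces $T(F,R,\mu)=[R,F]\setminus[R,\mu]$, where $R\subset\mu\subsetneq F$. It is critical of index $|R|$ if $\mu=R$, and regular otherwise.
\end{defi}

Thus one removes from $F$ the ridges opposite to the vertices of $R$, and one more face $\mu$. If $u\in R$, then $[R,F]=T(F,R-u,F-u)$. Hence the interval $[R,F]$ is a regular tile if $\emptyset\neq R\neq F$, and a critical tile of index $\dim F$ if $R=F$.

Suppose that the facets of a complex are being listed, $F_1,F_2,\dots$, and let $X_p$ be the complex generated by the first $p$ of them, with $X_0=\{\emptyset\}$. At a given moment, a face is {\it old} if it is empty or lies in a facet already listed, and {\it new} otherwise. The {\it tile} of $F_p$ is $X_p\setminus X_{p-1}$, the set of its faces which are new when its turn comes.

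\begin{defi}
A Morse shelling is a list of all the facets in which every tile is a Morse tile.
\end{defi}

The chain complex spanned by an interval $[R,F]$ is acyclic unless $R=F$. Therefore $H_*(X_p,X_{p-1})$ vanishes for a regular tile, and is one-dimensional, in degree $k$, for a critical tile of index $k$. In particular, the alternating count of the critical tiles is the Euler characteristic.

We need the following standard consequence of the theorem of Bruggesser and Mani \cite{BM}, see also \cite{DK} and \S 8.2 of \cite{Z}.

\begin{lemma}
\label{line}
Let $\Lambda$ be the boundary complex of a simplicial polytope, $\lambda_0$ a facet of $\Lambda$, and $\epsilon$ a face not contained in $\lambda_0$. Then $\Lambda$ has a classical shelling $\lambda_0,\dots,\lambda_s$ in which the facets containing $\epsilon$ come last. For $l\geq1$, the tile of $\lambda_l$ is an interval $[R_l,\lambda_l]$ with $R_l\neq\emptyset$. Moreover, $R_l=\lambda_l$ if and only if $l=s$, and $\epsilon\subset\lambda_l$ implies $\epsilon\subset R_l$.
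\end{lemma}

\begin{proof}
Leave the polytope along a generic line through its interior, pass through infinity and come back. By \cite{BM}, the order in which the hyperplanes of the facets are met is a shelling. Apply this to a small perturbation of the line going from the barycenter of $\epsilon$ to that of $\lambda_0$. We have $R_l=\lambda_l$ exactly when $\lambda_l$ closes a top-dimensional cycle, that is, when $l=s$. Finally, if $u\in\epsilon\subset\lambda_l$, the other facet containing $\lambda_l-u$ misses $u$. It thus comes earlier, so that $u\in R_l$.
\end{proof}

\subsection{The subdivision $K^\sharp$}

Let $\tau=\{v_0,\dots,v_n\}$ be a simplex with numbered vertices, $n\geq1$. We insert $n(n+1)$ vertices $w_{ij}$, where $0\leq i,j\leq n$ and $i\neq j$. We call $i$ the {\it row} of $w_{ij}$. Set
\[
\gamma_{ij}=
\begin{cases}
\{w_{il}\mid l<j\}\cup\{w_{i-1,l}\mid j\leq l\leq i-2\}\cup\{v_i,\dots,v_n\} & \text{if } j<i,\\
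\{w_{il}\mid l<i\}\cup\{v_i\}\cup\{v_{j+1},\dots,v_n\} & \text{if } j>i.
\end{cases}
\]
First subdivide $\tau$ at $\tau$ itself, with new vertex $x=w_{n,n-1}$. Then, for the other pairs $(i,j)$ in lexicographic order, subdivide at $\gamma_{ij}+x$, with new vertex $w_{ij}$. Denote the result by $\tau^\sharp$. The boundary of $\tau$ is untouched. We may thus define $K^\sharp$ by performing this operation in every facet of $K$ of positive dimension, with any numbering of its vertices.

For a non-empty proper face $\sigma$ of $\tau$ with first vertex $v_i$, define its {\it thickening}
\[
F_\sigma=\sigma\cup\{w_{ij}\mid v_j\notin\sigma\}.
\]
For fixed $i$, these simplices fit together like facets of a cross-polytope with antipodal pairs $\{v_j,w_{ij}\}$. For $j\leq i-2$, define also the {\it connector} $C_{ij}=\gamma_{ij}+w_{ij}$.

\begin{prop}
\label{structure}
The subdivision $\tau^\sharp$ is well defined, and has the following properties.

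1) Its facets not containing $x$ are the connectors and the $F_\sigma$ with $\sigma\neq\{v_n\}$. The simplex $F_{\{v_n\}}$ is a facet containing $x$.

2) The link $\Lambda$ of $x$ is isomorphic to the boundary complex of a simplicial polytope. Each of its faces lies in $\partial\tau$ or in a facet not containing $x$.

3) The number of facets of $\tau^\sharp$ is $3\cdot2^{n+1}+\frac12(n^3-n^2)-4n-5<4(2^{n+1}-1)$.
\end{prop}

\begin{proof}
We follow the link $\Lambda$ of $x$, which is initially $\partial\tau$. Subdividing at $\gamma+x$ with new vertex $w$ subdivides $\Lambda$ at $\gamma$. It also creates one facet $\lambda+w$ without $x$ for each facet $\lambda\supset\gamma$ of $\Lambda$, and this facet is never modified afterwards. The new facets $\lambda-u+w$ of $\Lambda$ lie in $\lambda+w$, and stellar subdivisions preserve polytopality. So 2) holds as soon as every $\gamma_{ij}$ is a face of $\Lambda$ when its turn comes.

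Set $P_i=\{w_{il}\mid l<i\}+v_i$. We claim that when the turn of $(i,j)$ comes, the last pair $(n,n-1)$ included, the following holds.
\begin{itemize}
\item[(a)] If $j<i$, then $\gamma_{ij}$ is a facet of $\Lambda$.
\item[(b)] If $j>i$, then the link of $P_i$ in $\Lambda$ is the join
\[
\partial\{v_{i+1},w_{i,i+1}\}*\dots*\partial\{v_{j-1},w_{i,j-1}\}*\partial\{v_j,\dots,v_n\}.
\]
\end{itemize}
This is true for $(0,1)$, and we proceed by induction. In case (a), after the subdivision the link of $w_{ij}$ in $\Lambda$ is $\partial\gamma_{ij}$. If $j<i-1$, it follows that $\gamma_{i,j+1}=\gamma_{ij}-w_{i-1,j}+w_{ij}$ is a facet. If $j=i-1$ and $i<n$, it follows that (b) holds for $(i,i+1)$, and that $\gamma_{i+1,0}=\gamma_{ij}-v_i+w_{ij}$ is a facet. Likewise, $\gamma_{10}$ is a facet from the start. Since $\gamma_{i+1,0}$ misses $v_i$, it survives the remaining subdivisions of row $i$. This gives (a) for $(i+1,0)$. In case (b) with $j<n$, the link of $P_i$ is subdivided at $\{v_{j+1},\dots,v_n\}$. Its last factor becomes $\partial\{v_j,w_{ij}\}*\partial\{v_{j+1},\dots,v_n\}$, which gives (b) for $(i,j+1)$. The claim is proved.

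For $j>i$, the facets of $\Lambda$ containing $\gamma_{ij}$ are thus the $2^{j-i-1}$ sets $\gamma_{ij}\cup\{y_{i+1},\dots,y_{j-1}\}$ with $y_l\in\{v_l,w_{il}\}$. Adding $w_{ij}$ to them gives the $F_\sigma$ such that $\sigma$ has first vertex $v_i$ and last missing vertex $v_j$. For $j<i$, the simplex $\gamma_{ij}+w_{ij}$ is a connector if $j\leq i-2$, and equals $F_{\{v_i,\dots,v_n\}}$ if $j=i-1$. This proves 1).

Finally, the subdivision at $\gamma+x$ increases the number of facets by $|\gamma|$ for each facet of $\Lambda$ containing $\gamma$. Setting $m=n+1-(j-i)$ when $j>i$, the total is
\[
n+1+n\Big(\binom{n+1}{2}-1\Big)+\sum_{m=1}^n m^22^{n-m}.
\]
The last sum equals $6\cdot2^n-n^2-4n-6$, and $n^3\leq2^{n+2}$. This proves 3).
\end{proof}

\section{Morse shellings of $K^\sharp$}
\label{secsharp}

In the next two lemmas, some facets of $K^\sharp$ have been listed and $\tau$ is a facet of $K$ of dimension $n\geq1$. Note that a face of $\tau^\sharp$ containing some $w_{ij}$ lies in no facet outside $\tau^\sharp$.

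\subsection{Thickened faces}

\begin{lemma}
\label{thick}
Assume that the listed facets of $\tau^\sharp$ are the thickenings of the non-empty faces of a subcomplex $M$ of $\partial\tau$. Let $\sigma\notin M$ be a non-empty proper face of $\tau$, with first vertex $v$.

1) Suppose that all proper faces of $\sigma$ are in $M$, and list $F_\sigma$. If $\sigma$ is new, its tile is $T(F_\sigma,\sigma-v,\sigma-v)$, which is critical of index $\dim\sigma$. If $\sigma$ is old, its tile is $T(F_\sigma,\sigma-v,\sigma)$, which is regular.

2) Suppose that all proper faces of $\sigma$ are in $M$ except one ridge $\theta$, which is new. Then listing $F_\sigma$ and then $F_\theta$ produces two regular tiles.
\end{lemma}

\begin{proof}
Let $G$ be a face of $F_\sigma$ not contained in $\sigma$, and set $\alpha=(G\cap\tau)+v\subset\sigma$. Then $G\subset F_\alpha$. Conversely, if $G\subset F_\beta$, the row of the vertices of $G\setminus\tau$ shows that $\beta$ has first vertex $v$, so that $\alpha\subset\beta$. Hence
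\begin{equation}
\label{old}
G \text{ is old}\iff (G\cap\tau)+v\in M.
\end{equation}

1) By (\ref{old}), a face $G\not\subset\sigma$ is new if and only if it contains $\sigma-v$. The proper faces of $\sigma$ are old. The result follows.

2) Write $v=v_i$ and $\sigma=\theta+v_j$. The new faces of $\sigma$ are $\theta$ and $\sigma$.

Suppose $j=i$. By (\ref{old}), a face $G\not\subset\sigma$ of $F_\sigma$ is new if and only if it contains $\theta$. So the first tile is $[\theta,F_\sigma]$. The simplices $F_\theta$ and $F_\sigma$ use different rows, so they meet along $\theta$ only. The computation of 1) then applies to $F_\theta$, with $\theta$ old.

Suppose $j\neq i$. By (\ref{old}), a face $G\not\subset\sigma$ of $F_\sigma$ is new if and only if it contains $\theta-v$. So the first tile is $T(F_\sigma,\theta-v,\sigma-v)$. Next, $F_\theta=F_\sigma-v_j+w_{ij}$. Its faces missing $w_{ij}$ are now old. By (\ref{old}) applied to $\theta$, the others are new if and only if they contain $\theta-v$. So the second tile is $[\theta-v+w_{ij},F_\theta]$, whose lower end misses $v$.

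All these tiles are regular.
\end{proof}

\subsection{Filling a facet}

\begin{lemma}
\label{fill}
1) If the listed facets of $\tau^\sharp$ are exactly the thickenings, then the remaining ones can be listed with Morse tiles, exactly one of which is critical, of index $n$.

2) Let $\theta$ be a ridge of $\tau$ which is new. If the listed facets of $\tau^\sharp$ are exactly the thickenings other than $F_\theta$, then the remaining ones can be listed with regular tiles.
\end{lemma}

\begin{proof}
If $n=1$, then $\tau^\sharp$ is a path of three edges, the outer two being the thickenings, and the result is clear. Let $n\geq2$. In 2), we call {\it special} the case $\theta=\tau-v_0$.

{\it The connectors.} List them in lexicographic order, but omit $C_{20}$ in the special case. The ridge $C_{ij}-w_{ij}$ is old, for it lies in $C_{i,j-1}$ if $j>0$ and in $F_{\{v_{i-1},\dots,v_n\}}$ if $j=0$. The face $\mu=\{w_{i0},\dots,w_{ij},v_i,\dots,v_n\}$ of $F_{\{v_i,\dots,v_n\}}$ is old as well. A face of $C_{ij}$ contained in neither of these contains $w_{ij}$ and a vertex of row $i-1$. It thus lies in no thickening and no earlier connector. So the tile of $C_{ij}$ is $T(C_{ij},\{w_{ij}\},\mu)$, which is regular.

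At this point, the only listed facet containing $x$ is $F_{\{v_n\}}$. Write it $\lambda_0+x$.

{\it End of the proof of 1).} All faces of $\Lambda$ are old by Proposition \ref{structure}. Take a shelling $\lambda_0,\dots,\lambda_s$ of $\Lambda$ given by Lemma \ref{line}, and list the facets $\lambda_l+x$ for $l\geq1$. Their tiles $[R_l+x,\lambda_l+x]$ are regular for $l<s$ and critical of index $n$ for $l=s$.

{\it End of the proof of 2).} Let $r$ be the ridge of $F_\theta$ opposite to the first vertex of $\theta$. By Lemma \ref{thick}, the faces of $F_\theta$ which were new at the start are $\theta$, $r$ and $F_\theta$. Set $\epsilon=\{w_{10},w_{20}\}$ in the special case and $\epsilon=r$ otherwise.

We first check that $\epsilon\in\Lambda$. In the special case, $\epsilon$ enters $\Lambda$ when $w_{20}$ is inserted. It stays there since every $\gamma_{il}$ meets $\tau$. Otherwise $\theta=\tau-v_j$ with $j\geq1$, and $\epsilon=\theta-v_0+w_{0j}$ enters $\Lambda$ when $w_{0j}$ is inserted. It stays there since every later $\gamma_{il}$ contains $v_0$, or $v_j$, or a vertex of positive row. In both cases $\epsilon\not\subset\lambda_0$, because $\lambda_0$ only uses row $n$.

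Next, we check that a face of $\Lambda$ is currently new if and only if it contains $\epsilon$. The face $\epsilon$ is new, for it was new at the start and the listed connectors use neither row $0$ nor row $1$. Conversely, by Proposition \ref{structure}, a new face of $\Lambda$ lies in $F_\theta$ or, in the special case, in $C_{20}$. It is not $\theta$, which lies in only one facet of $\tau^\sharp$, namely $F_\theta$. This settles the non-special case. In the special case, a face of $C_{20}$ not containing $\epsilon$ lies either in $C_{20}-w_{10}\subset F_{\{v_2,\dots,v_n\}}$ or in $C_{20}-w_{20}=r$. So it is old or equal to $r$. But $r\notin\Lambda$, since the two facets containing $r$ are $F_\theta$ and $C_{20}$.

Now apply Lemma \ref{line} to $\lambda_0$ and $\epsilon$, and list the facets $\lambda_l+x$ for $l\geq1$. If $\epsilon\not\subset\lambda_l$, then $l<s$ and the tile is $[R_l+x,\lambda_l+x]$. If $\epsilon\subset\lambda_l$, then $\epsilon\subset R_l$ and the tile is $[R_l,\lambda_l+x]$. In the special case, list then $C_{20}$. All its ridges but $r$ are shared with listed facets, so its tile is $[r,C_{20}]$. Finally list $F_\theta$, whose tile is $[\theta,F_\theta]$ for the same reason. All these tiles are regular.
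\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $f$ be a discrete Morse function on $K$, with filtration (\ref{filt}). We list the facets of $K^\sharp$ so that after step $i$ the following holds for every facet $\tau$ of $K$. If $\tau\in K_i$, all facets of $\tau^\sharp$ are listed. Otherwise, the listed facets of $\tau^\sharp$ are the thickenings of the non-empty faces of $\tau$ which belong to $K_i$. In particular, a non-maximal face of $K$ is then old if and only if it belongs to $K_i$. There are four kinds of steps.
\begin{itemize}
\item {\it A non-maximal critical face $\sigma$.} List its thickenings in all facets containing it. By Lemma \ref{thick}.1, the first tile is critical of index $\dim\sigma$ and the others are regular.
\item {\it A critical facet $\tau$.} Apply Lemma \ref{fill}.1, or just list $\tau$ if it is a vertex. This produces one critical tile, of index $\dim\tau$.
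\item {\it A pair $(\theta,\sigma)$ with $\sigma$ non-maximal.} Apply Lemma \ref{thick}.2 in one facet containing $\sigma$. Then list the thickenings of $\theta$ in the other facets, and after them those of $\sigma$. As $\theta$ and $\sigma$ are now old, all tiles are regular by Lemma \ref{thick}.1.
\item {\it A pair $(\theta,\tau)$ with $\tau$ a facet.} Apply Lemma \ref{fill}.2, then list the thickenings of $\theta$ in the other facets. Again all tiles are regular.
\end{itemize}
We obtain a Morse shelling of $K^\sharp$ which realizes $f$. The number of pieces is given by Proposition \ref{structure}.

For the converse, take $f=\dim$ on the $n$-simplex, so that all $2^{n+1}-1$ non-empty faces are critical. A Morse shelling realizing $f$ has at least as many facets. It has $n+1$ tiles of index zero, and each of them contains all the $n+1$ vertices of its facet. Since tiles are disjoint, the subdivision has at least $(n+1)^2$ vertices, so at least $n(n+1)$ have been added. \qed

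\section{Morse shellings of first barycentric subdivisions}
\label{secfirst}

\subsection{Proof of Theorem \ref{three}}

We may assume that $K$ is connected and is not a point. Its faces are ordered by the steps of (\ref{filt}). Call a triangle {\it low} if it is not paired with a tetrahedron. Say that a non-maximal edge is {\it born} in the earliest triangle containing it. This triangle is low, because a tetrahedron has two triangles through each of its edges. An edge paired with a triangle is born in it. For each low triangle $t$, choose a facet $\tau(t)\supset t$, possibly $t$ itself, to which we say that $t$ is {\it assigned}.

\medskip
{\it A spanning tree.} We grow a forest as in Kruskal's algorithm, starting from the vertices of $K$ and going through the low triangles in order. If the vertices of $t$ lie in $k$ components, add $k-1$ edges of $t$ which merge these components, and say that $\tau(t)$ {\it owns} them. If $k=2$ and $\tau(t)$ already owns an edge, that edge has a vertex $u$ in $t$, and we choose the added edge to contain $u$. In the end, complete the forest to a spanning tree $\cT$, using maximal edges of $K$. By construction, the edges owned by a facet $\tau$ form a subtree $\cT_\tau$, possibly empty.

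If $k\geq2$, then $k$ edges of $t$ join distinct components, and they are all born in $t$. If $k=1$, no edge born in $t$ is in $\cT$. Hence every non-critical low triangle $t$ has an edge $e(t)\notin\cT$ born in $t$.

For a low triangle $t$ and an edge $h$ of the hexagon $\sd(\partial t)$, denote by $h_t$ the facet $h\cup\{\hat t,\widehat{\tau(t)}\}$ of $\sd(K)$. We list the facets of $\sd(K)$ in three stages. At all times, the edges $h$ such that $h_t$ is listed will be consecutive in the hexagon. We call their union the {\it arc} of $t$.

\medskip
{\it First stage.} Order the edges of $\cT$ so that every initial segment is connected. Let $e=\{u,v\}$ be the next one, where $v$ has not been reached yet. If $e$ is maximal, list its two halves. If it is born in $t$, list $h_t$ for its two halves $h$. In both cases begin with the half at $u$.

Each of these facets, except the very first, meets the earlier ones along a single non-empty face, so its tile is regular. This is clear for the half at $v$ and for maximal edges. For the half at $u$, set $\tau=\tau(t)$. The intersection is $\{\hat u,\hat t,\hat\tau\}$ if an earlier edge of $\cT$ is born in $t$. Failing that, it is $\{\hat u,\hat\tau\}$ if an earlier edge is owned by $\tau$, since the intersection of two subtrees of $\cT$ is connected. Otherwise it is $\{\hat u\}$.

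Then list the halves of the remaining maximal edges. Their tiles are regular or critical of index one.

\medskip
{\it Second stage.} Go through the low triangles in order. For the current one $t$, with $\tau=\tau(t)$, we list all the missing $h_t$. Let $J$ be the union of the vertices and edges $G$ of $\sd(\partial t)$ such that $G+\hat\tau$ is old. At the start, $J$ is the trace on $\partial t$ of $\cT_\tau$ and of the earlier triangles assigned to $\tau$. It is either connected, or empty with $\hat\tau$ new. Indeed:
\begin{itemize}
\item If $\tau=t$, then $J=\cT_\tau$.
\item If $\tau=t+d$ is a tetrahedron and $t$ is the first triangle assigned to it, then $\tau$ acquires at most one edge after $t$. So $d$ is a leaf of $\cT_\tau$ or does not belong to it, and $J$ is obtained from $\cT_\tau$ by deleting $d$.
\item Otherwise, all vertices of $\tau$ are connected in the forest after $t$, so $\tau$ acquires no later edge. Then $J$ is a non-empty union of edges of $t$.
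\end{itemize}

We first arrange that $J$ contains an edge of the hexagon. If $J$ is empty, list any one $h_t$. It is attached along $h$ or along one end of $h$, so its tile is regular. If $J$ is a single vertex $\hat c$, then $\cT_\tau$ is a single edge $\{c,d\}$, born in a later triangle $t'=\{b,c,d\}$ assigned to $\tau$. List then $h_{t'}$, where $h$ is the half of $\{b,c\}$ at $c$. This extends the arc of $t'$. The old faces of $h_{t'}$ are those of the ridge $\{\hat c,\hat t',\hat\tau\}$ and possibly those of $h$, so its tile is regular. In both cases $J$ becomes $h$.

Now list the missing $h_t$ with $h\subset J$, and then the other ones, always keeping the arc connected. If $t$ is not critical, one half of $e(t)$ is still new, and we arrange to end with it.

Consider one of these facets $h_t$. Its old faces containing $\hat t$ lie in the ridges that it shares with its listed neighbors around the hexagon. If $\tau\neq t$, its other old faces containing $\hat\tau$ lie in the old ridge $h+\hat\tau$ when $h\subset J$. When $h\not\subset J$, the current $J$ equals the arc, so they lie in the shared ridges. At least one of these ridges is present, and each contains an end of $h$. Hence the old faces of $h_t$ are generated by these ridges and by at most one more face, contained in $h$. So the tile is a Morse tile, and is not critical of index zero. It is not critical of index three either, since $h+\hat t$ is new. It is critical of index two only if $h_t$ is the last of the six facets, $h$ is old, and $h\not\subset J$. This happens at most once for $t$, and never if $t$ is not critical or if $J$ was the whole hexagon at the start.

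\medskip
{\it Third stage.} Go through the tetrahedra $\tau$ in order. Take one at a time the triangles $t\subset\tau$ not assigned to $\tau$, ending with the one paired with $\tau$ if there is one. Let $J$ be the union of the edges that $t$ shares with the triangles of $\tau$ assigned to it or already taken. List the six facets $\lambda+\hat\tau$, where $\lambda=h+\hat t$, by the same rule as before: first those with $h\subset J$, and always keeping the listed $h$ consecutive.

As in the second stage, the new faces containing $\hat\tau$ form an interval $[R+\hat\tau,\lambda+\hat\tau]$ with $R\subset\lambda$. We have $R=\lambda$ exactly for the last facet of the fourth triangle of $\tau$. If $t$ is not paired with $\tau$, it is low or paired with an earlier tetrahedron. Then $\lambda$ is old and the tile is this interval. If $t$ is paired with $\tau$, then $J=\partial t$, so $\hat t\in R$, and no listed facet outside $\tau$ contains $\hat t$. The tile is then $[R,\lambda+\hat\tau]$, which is regular.

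\medskip
{\it The count.} We have built a Morse shelling of $\sd(K)$. Let $c'_k$ be its number of critical tiles of index $k$, and $c_k$ the number of critical $k$-faces of $f$. Let $z$ be the number of tetrahedra to which four triangles are assigned. These tetrahedra are critical, so $c'_3=c_3-z$. The last triangle assigned to such a tetrahedron is critical, since no edge is born in it, and its $J$ is the whole hexagon. So $c'_2\leq c_2-z$. Finally $c'_0=1\leq c_0$, and
\[
c'_1=c'_0+c'_2-c'_3-\chi(K)\leq c_0+c_2-c_3-\chi(K)=c_1.
\]
This proves Theorem \ref{three}. \qed

\subsection{Proof of Theorem \ref{five}}

We use two-complexes with a single free edge to force the order in which edges appear. This device is borrowed from hardness proofs for collapsibility, see \cite{Tan}.

\medskip
{\it The complex.} Set $m=\lfloor(n+1)/3\rfloor\geq2$. In an $n$-simplex $\tau$, choose pairwise disjoint triangles $t_1,\dots,t_m$ and vertices $o_j\in t_j$. Set $b_j=\{o_j,o_{j+1}\}$ for $j<m$. Take a vertex $o\notin\tau$, and let $G$ be the connected graph formed by the circles $\partial t_j$ and the edges $\{o,o_j\}$.

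For each $j<m$, choose a closed walk $(u_k)_{k\in\mathbb{Z}/\ell}$ in $G\cup b_j$ which runs exactly once through $b_j$ and at least twice through each edge of $G$. Attach a disc along this walk, with additional vertices $q_k$ and $c$, and with triangles
\[
\{u_k,u_{k+1},q_k\},\qquad\{u_{k+1},q_k,q_{k+1}\},\qquad\{q_k,q_{k+1},c\}.
\]
These triangles generate a simplicial complex $D_j\supset G$, in which every edge other than $b_j$ lies in at least two triangles. Enlarge each triangle $s$ of each $D_j$ to an $n$-simplex $\bar s$ by adding $n-2$ vertices of its own. Let $K$ be the complex with facets $\tau$ and the $\bar s$.

The complex $K$ collapses to $o$. Indeed, each $\bar s$ collapses to $s$. Next, let $\alpha$ and $\beta$ be disjoint simplices with vertices $a\in\alpha$ and $b\in\beta$. Removing pairs $(\rho,\rho+a)$ by decreasing dimension collapses the simplex $\alpha\cup\beta$ onto the union of $\alpha$ and $\beta+a$. Removing pairs $(\rho,\rho+b)$ then leaves $\alpha$, $\{a,b\}$ and $\beta$. By induction, $\tau$ collapses onto the union of the $t_j$ and the $b_j$. Each $b_j$ is now a free edge, from which $D_j$ collapses onto $G$. What remains is $G$ together with the $t_j$, which collapses to $o$.

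\medskip
{\it Proof of 1).} Consider a Morse shelling with a single critical tile on a subdivision of $K$. By \S\ref{subtiles}, all the partial unions $X_p$, $p\geq1$, are acyclic. Let $\Gamma$ be the union of the edges of the $D_j$. Distinct facets of $K$ meet inside $\Gamma$. Moreover, $\Gamma\cap\bar s=\partial s$, and $\Gamma\cap\tau$ is the union of the $\partial t_j$ and the $b_j$. For a facet $\rho$ of $K$, let $X_p^\rho$ be the union of those among the first $p$ facets of the shelling which lie in $\rho$. Set $A_p^\rho=X_p^\rho\cap\Gamma$ and $\Gamma_p=X_p\cap\Gamma$. Then
\begin{equation}
\label{split}
H_*(X_p,\Gamma_p)=\bigoplus_\rho H_*(X_p^\rho,A_p^\rho).
\end{equation}
As $X_p$ is acyclic, the boundary map $H_2(X_p,\Gamma_p)\to H_1(\Gamma_p)$ is an isomorphism. By (\ref{split}), every cycle of $\Gamma_p$ is thus a sum of cycles of the graphs $A_p^\rho$. For the last value of $p$, the same isomorphism gives $H_1(\Gamma)=\bigoplus_\rho H_1(\Gamma\cap\rho)$, so this decomposition is unique. Therefore,
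\begin{equation}
\label{circle}
\text{a circle of $\Gamma\cap\rho$ which lies in $X_p$ lies in $X_p^\rho$.}
\end{equation}

Fix $j<m$, and let $p$ be the first index such that $X_p$ contains all edges of $D_j$. Let $e$ be an edge of $D_j$ not contained in $X_{p-1}$. If $s$ is a triangle of $D_j$ containing $e$, then (\ref{circle}) applied to $\partial s$ shows that the $p$-th facet lies in $\bar s$. So there is only one such triangle, which forces $e=b_j$. Hence $G$ is completed strictly before $b_j$.

Now let $p$ be the first index such that $G\subset X_p$. None of the $b_j$ is contained in $X_p$. So the circles $\partial t_j$, which lie in $A_p^\tau$ by (\ref{circle}), lie in distinct components of it. Suppose that a path in $X_p^\tau$ joins $o_i$ to $o_j$, with $i\neq j$. Its class in $H_1(X_p^\tau,A_p^\tau)$ is non-zero, hence so is its class in $H_1(X_p,\Gamma_p)$ by (\ref{split}). Its boundary vanishes in $H_0(\Gamma_p)$, because $G$ is connected. This contradicts $H_1(X_p)=0$. Thus $X_p^\tau$ has at least $m$ components, each of which contains an $n$-simplex.

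\medskip
{\it Proof of 2).} All facets of $\sd(\tau)$ contain $\hat\tau$. So by 1), $\sd(K)$ has no Morse shelling with a single critical tile. Glue $r$ copies of $K$ at $o$. The result is collapsible. Take a Morse shelling of its barycentric subdivision, and suppose that some copy contains no critical tile. The first facet listed in this copy is then attached along $o$. Hence the tiles of the following ones do not change when the other copies are forgotten. This gives a Morse shelling of $\sd(K)$ with a single critical tile, a contradiction. So each of the $r$ copies contains a critical tile. \qed

\begin{rem}
\upshape
1) In the proof of Theorem \ref{main}, the critical tile associated to a non-maximal critical face $\sigma$ contains $\sigma$ itself. The one associated to a critical facet is an open simplex inside that facet.

2) Theorem \ref{main} has a relative version. Let $L$ be a subcomplex containing no facet of $K$, and let the filtration (\ref{filt}) start from $K_0=L$. Declare the faces of $L$ old, and first list their thickenings by increasing dimension. These tiles are regular by Lemma \ref{thick}, and the proof then goes on unchanged. This shells all of $K^\sharp\setminus L$, whereas the relative version in \cite{W2} shells the complement of a derived neighborhood of $L$.

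3) Exponentially many pieces per facet are needed even if nothing is required of the critical tiles. Let $1\leq k\leq n$, and let $q\geq\binom{n+1}{k}$ be a prime. Take as facets of $K$ the graphs of the $q^{k+1}$ polynomials of degree at most $k$ on $n+1$ fixed points of $\mathbb{F}_q$. Two facets meet inside the $(k-1)$-skeleton, so the $k$-th homology of $K$ relative to this skeleton has dimension $\binom nk q^{k+1}$. The number of $(k-1)$-faces is $\binom{n+1}{k}q^k\leq q^{k+1}$. Hence $\dim H_k(K)\geq(\binom nk-1)q^{k+1}$. By \S\ref{subtiles}, every Morse shellable subdivision of $K$ has on average at least $\binom nk-1$ pieces per facet. For $k=\lceil n/2\rceil$, this is of order $2^n/\sqrt n$.
\end{rem}

\end{document}
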